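\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Sums of dilates without Freiman's theorem]
{Sums of dilates in higher dimensions without Freiman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that
\[ |q\cdot A+s\cdot A|\geq (|q|+|s|+2d-2)|A|-O_{q,s,d}(1) \]
whenever $q,s$ are coprime integers with $qs>1$ and $A\subseteq\R^d$ is a
finite set lying in no affine hyperplane. Mudgal proved this with error term
$O_{q,s,d}(|A|^{1-\delta})$, using Freiman's theorem and the known
one-dimensional case. Our argument assumes neither.
\end{abstract}

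\maketitle

\section{Introduction}

For $A,B\subseteq\R^d$ and $q\in\R$, write
\[ A+B=\{a+b : a\in A,\ b\in B\}\quad\text{and}\quad q\cdot A=\{qa : a\in A\}. \]
By the \emph{dimension} $\dim A$ of a non-empty set $A$ we mean that of its
affine hull. The purpose of this note is to prove the following result.

\begin{theorem}\label{main}
Suppose that $d\geq1$ and that $q,s$ are coprime integers with $qs>1$. Every
finite $d$-dimensional set $A\subseteq\R^d$ satisfies
\[ |q\cdot A+s\cdot A|\geq (|q|+|s|+2d-2)|A|-O_{q,s,d}(1). \]
\end{theorem}

This contains the main theorem of Mudgal \cite[Theorem 1.1]{Mu}, where the
error term is $O_{q,s,d}(|A|^{1-\delta})$ for some $\delta=\delta(q,s,d)>0$.
As noted in \cite{BS2,Mu}, the coefficient of $|A|$ cannot be increased. If
$e_1,\dots,e_d$ is a basis of $\R^d$ and
$A=\{0,e_1,2e_1,\dots,Ne_1\}\cup\{e_2,\dots,e_d\}$, then $|A|=N+d$, while
\[ |q\cdot A+s\cdot A|\leq(|q|+|s|)N+1+2(d-1)(N+1)+(d-1)^2. \]

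For sets of integers, the main term is due to Bukh \cite{Bu} and the bounded
error term to Balog and Shakan \cite{BS1}; Shakan \cite{Sh} extended the latter
to any number of dilates. Balog and Shakan \cite{BS2} conjectured that
$|A+q\cdot A|\geq(|q|+2d-1)|A|-O_{q,d}(1)$ for $|q|>1$ and $d$-dimensional
$A\subseteq\Z^d$, and proved this for $d\leq3$. Their conjecture was settled by
Huicochea \cite{Hu}. His theorem allows dilates of opposite signs, which ours
does not, but one of them must equal $1$. As far as we know, the bounded error
term in Theorem \ref{main} is new when $d,|q|,|s|\geq2$.

Mudgal first covers $A$ by $O(|A|^{1-\delta})$ parallel lines, by means of
Ruzsa's sumset inequalities and Freiman's theorem. He then runs a double
induction, whose inputs are the one-dimensional theorem and Ruzsa's bound for
sums of $d$-dimensional sets. We use none of these results. Instead of looking
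for lines, we slice $A$ by parallel subspaces of each dimension $k$ and apply
the following estimate to the slices.

\begin{theorem}\label{growth}
Let $q,s,k,h$ be positive integers, with $q,s$ distinct and coprime. Let
$A\subseteq\R^d$ be a finite set, and suppose that no subset of $A$ of
dimension less than $k$ has more than $h$ elements. Then
\[ |q\cdot A+s\cdot A|\geq(q^k+s^k)|A|-O_{q,s,k}(h). \]
\end{theorem}

The case $k=h=1$ is the theorem of \cite{BS1}. Our main observation is that the
general case is no harder to prove, and that it can replace Freiman's theorem.
Indeed, $q^k+s^k$ grows exponentially with the dimension, whereas the
coefficient in Theorem \ref{main} grows linearly. Apart from one easy case,
this forces a set with few sums to have a positive proportion of its points on
a line.

The techniques come from earlier work. We prove Theorem \ref{growth} by the
method of Balog and Shakan, which splits a set into residue classes and raises
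the leading coefficient in small steps. Lemma \ref{classes} is their counting
argument, and Lemma \ref{spread} adapts \cite[Lemmas 3.1 and 3.2]{BS1} and
\cite[Lemma 2.4]{BS2}. We shorten the method by splitting with respect to one
modulus at a time and by putting all low-dimensional pieces into the error
term. A reduction of their conjecture to sets covered by few parallel subspaces
is already suggested in \cite[\S3]{BS2}. Lemma \ref{graph} is extracted from
the usual proof of Freiman's lemma \cite[Lemma 5.13]{TV}, which also underlies
\cite[Proposition 4.1]{Mu}; constructing the graph before counting any sums
removes most of the case analysis there. Finally, Conlon and Lim \cite{CL} and
Yan \cite{Ya} combine residue class arguments with bounds on hyperplane
sections to study sums of two linear transformations. Their irreducibility
hypothesis excludes dilations when $d\geq2$.

In \S2 we count the sums that arise from two different slices. Theorem
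\ref{growth} is proved in \S3, and Theorem \ref{main} is deduced in \S4.

\section{Preliminaries}

Replacing $(q,s)$ by $(-q,-s)$ does not change $|q\cdot A+s\cdot A|$, so from
now on $q$ and $s$ are distinct, coprime, positive integers. We write
\[ F(X)=|q\cdot X+s\cdot X|. \]
The only sumset estimate we need is
\begin{equation}\label{trivial}
|U+W|\geq|U|+|W|-1
\end{equation}
for finite, non-empty $U,W\subseteq\R^d$. It holds because, in the
lexicographic order, $U+\min W$ and $\max U+W$ have exactly one point in
common.

\begin{lemma}\label{graph}
On any finite $m$-dimensional subset $X$ of a real vector space there is a
graph such that
\begin{enumerate}
\item the edges, drawn as open segments, are disjoint from each other and
from $X$;
\item every vertex has degree at least $m$;
\item there are at least $m|X|-m(m+1)/2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being clear, and work inside the
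affine hull of $X$. Let $v$ be a vertex of the convex hull of $X$, and put
$X'=X\setminus\{v\}$. There is an open half-space that contains $v$, misses
$X'$, and has at least $m$ points of $X'$ on its boundary $H$. Indeed, if
$\dim X'=m-1$, let $H$ be the affine hull of $X'$. If $\dim X'=m$, let $H$ be
spanned by a facet of the convex hull of $X'$ whose defining inequality fails
at $v$.

Take the graph on $X'$ given by induction and join $v$ to every point of
$X'\cap H$. This adds at least $m$ pairwise disjoint edges. They lie in the
open half-space, which misses all old vertices and edges, so (1) holds. If
$\dim X'=m$, then (2) and (3) are immediate. If $\dim X'=m-1$, then every old
vertex gains an edge, so (2) holds, and the number of edges is at least
$m|X'|-m(m-1)/2=m|X|-m(m+1)/2$.
\end{proof}

\begin{lemma}\label{slices}
Let $A\subseteq\R^d$ be finite and $d$-dimensional, and let $A_1,\dots,A_r$ be
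its non-empty intersections with the cosets of a $k$-dimensional subspace $V$.
Then
\begin{equation}\label{slice}
F(A)\geq\sum_{i=1}^rF(A_i)+(d-k)(2|A|-r).
\end{equation}
Moreover,
\begin{equation}\label{easy}
F(A)\geq(2d+1)|A|-d(d+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_i$ be the image of $A_i$ in $\R^d/V$, and apply Lemma \ref{graph} to the
$(d-k)$-dimensional set $\{x_1,\dots,x_r\}$. The point $(qx_i+sx_j)/(q+s)$
equals $x_i$ when $i=j$. When $ij$ is an edge, the pairs $(i,j)$ and $(j,i)$
give two distinct points of that edge, because $q,s$ are positive and distinct.
By (1), the sets $q\cdot A_i+s\cdot A_j$ indexed by all these ordered pairs lie
in different cosets of $V$. So \eqref{trivial} gives
\[
F(A)-\sum_iF(A_i)\geq\sum_{\text{edges }ij}2(|A_i|+|A_j|-1)
=\sum_i\deg(x_i)(2|A_i|-1).
\]
Now \eqref{slice} follows from (2). For \eqref{easy}, take $V=\{0\}$ and use
(3).
\end{proof}

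\section{The growth theorem}

Here we prove Theorem \ref{growth}. Everything in this section remains true
when $q$ and $s$ are interchanged.

For a finite, non-empty set $X\subseteq\R^d$, let $\Lambda(X)$ be the additive
group generated by the differences of elements of $X$. It is finitely generated
and torsion-free, hence free, and its rank is at least $\dim X$. The
\emph{$q$-classes} of $X$ are its non-empty intersections with the cosets of
$q\cdot\Lambda(X)$, and $N_q(X)$ denotes their number. Note that the classes of
a subset $Y$ of $X$ are defined by its own group $\Lambda(Y)$.

If $x,y,x',y'\in X$ and $qx+sy=qx'+sy'$, then
\begin{equation}\label{congruence}
x-x'\in s\cdot\Lambda(X)\quad\text{and}\quad y-y'\in q\cdot\Lambda(X),
\end{equation}
since $q$ is invertible modulo $s$ and $s$ is invertible modulo $q$. Thus, with
$P$ running over the $s$-classes and $Q$ over the $q$-classes of $X$,
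\begin{equation}\label{split}
F(X)=\sum_Q|q\cdot X+s\cdot Q|=\sum_{P,Q}|q\cdot P+s\cdot Q|.
\end{equation}
It follows that a set with many classes has many sums.

\begin{lemma}\label{classes}
If $N_q(X)\geq q^k$ and $N_s(X)\geq s^k$, then
$F(X)\geq(q^k+s^k)|X|-(qs)^k$.
\end{lemma}

\begin{proof}
Put $n=|X|$, so that $N_q(X),N_s(X)\leq n$. By \eqref{split} and
\eqref{trivial},
\begin{align*}
F(X)\geq\sum_{P,Q}(|P|+|Q|-1)&=n^2-(n-N_q(X))(n-N_s(X))\\
&\geq n^2-(n-q^k)(n-s^k).\qedhere
\end{align*}
\end{proof}

The next lemma says that either many sums use two different $q$-classes, or
each $q$-class has many classes of its own.

\begin{lemma}\label{spread}
Suppose that $\dim X\geq k$, and let $Y_1,\dots,Y_t$ be the $q$-classes of $X$,
with $Y_1$ a smallest one. If
\begin{equation}\label{nogain}
F(X)<|Y_1|+\sum_{j=1}^tF(Y_j),
\end{equation}
then $N_s(Y_j)\geq N_s(X)$ and $N_q(Y_j)\geq q^k$ for every $j$.
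\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(X)$ and $Y=Y_j$, and note that
$\Lambda(Y)\subseteq q\cdot\Lambda$. By \eqref{split} and \eqref{nogain}, fewer
than $|Y_1|$ elements of $q\cdot X+s\cdot Y$ lie outside $q\cdot Y+s\cdot Y$.
Hence every subset of the first set with at least $|Y_1|$ elements meets the
second.

Apply this to $qx+s\cdot Y$, where $x\in X$. By \eqref{congruence}, $x$ is
congruent modulo $s\cdot\Lambda$ to a point of $Y$. So $Y$ meets every
$s$-class of $X$, and as $s\cdot\Lambda(Y)\subseteq s\cdot\Lambda$, we get
$N_s(Y)\geq N_s(X)$.

Next fix $y_0\in Y$. Given $x\in X$ and $y\in Y$, apply the same observation to
$q\cdot Z+sy$, where $Z$ is the $q$-class of $X$ containing $x$. We find
$z\in Z$ and $y',y''\in Y$ with $qz+sy=qy'+sy''$, and therefore
\[ sy''=sy+q(z-y')\equiv sy+q(x-y_0)\pmod{q^2\cdot\Lambda}. \]
So translation by $q(x-y_0)$ maps the image of $s\cdot Y$ in
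$\R^d/(q^2\cdot\Lambda)$ into itself, and hence onto itself, this image being
finite. The vectors $q(x-y_0)$ with $x\in X$ generate $q\cdot\Lambda$, so the
image has at least $[q\cdot\Lambda:q^2\cdot\Lambda]\geq q^k$ elements. Thus $Y$
meets at least $q^k$ cosets of $q^2\cdot\Lambda$. As
$q\cdot\Lambda(Y)\subseteq q^2\cdot\Lambda$, we get $N_q(Y)\geq q^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Put $c=q^k+s^k$ and $\eps=1/(c+1)$. For non-empty $X\subseteq A$, let
$b(X)\in\{0,1,2\}$ count how many of the two inequalities $N_q(X)\geq q^k$ and
$N_s(X)\geq s^k$ fail. Suppose that $0\leq\alpha\leq c-\eps$ and $C\geq c^2$
are such that
\begin{equation}\label{old}
F(X)\geq\alpha|X|-Ch\quad\text{for all non-empty }X\subseteq A.
\end{equation}
We claim that then
\begin{equation}\label{new}
F(X)\geq(\alpha+\eps)|X|-c^{b(X)}Ch\quad\text{for all non-empty }X\subseteq A.
\end{equation}
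In particular, \eqref{old} holds with $(\alpha+\eps,c^2C)$ in place of
$(\alpha,C)$. Starting from the trivial case $(0,c^2)$, we reach $\alpha=c$
after $c(c+1)$ steps, which proves the theorem.

We prove \eqref{new} by induction on $b(X)$. If $b(X)=0$, it follows from Lemma
\ref{classes}, as $(qs)^k\leq c^2$. If $\dim X<k$, then $|X|\leq h$ and the
right side of \eqref{new} is at most $0$. So by symmetry we may assume that
$\dim X\geq k$ and $N_q(X)<q^k$. Let $Y_1,\dots,Y_t$ be the $q$-classes of $X$,
with $Y_1$ a smallest one, and note that $t<c$.

If \eqref{nogain} holds, then Lemma \ref{spread} gives $b(Y_j)<b(X)$ for all
$j$. By \eqref{split} and induction,
\[ F(X)\geq\sum_{j}F(Y_j)\geq(\alpha+\eps)|X|-tc^{b(X)-1}Ch, \]
which implies \eqref{new}.

If \eqref{nogain} fails, we have two lower bounds for $F(X)$, the second coming
from \eqref{split} and $|q\cdot X+s\cdot Y_1|\geq|X|$. By \eqref{old}, they
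give
\begin{align*}
F(X)&\geq|Y_1|+\sum_{j\geq1}F(Y_j)\geq\alpha|X|+|Y_1|-cCh,\\
F(X)&\geq|X|+\sum_{j\geq2}F(Y_j)\geq\alpha|X|+(|X|-c|Y_1|)-cCh.
\end{align*}
If $|Y_1|\geq\eps|X|$, the first implies \eqref{new}. Otherwise
$|X|-c|Y_1|>\eps|X|$, and the second does.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $n=|A|$ and $K=q+s+2d-2$. We may assume that $q>s\geq1$ and $F(A)<Kn$. Let
$h_k$ be the largest number of points of $A$ in a $k$-dimensional affine
subspace, so that
\[ 1=h_0\leq h_1\leq\dots\leq h_d=n. \]

Fix $1\leq k\leq d$. Choose a $k$-dimensional subspace $V$ with a coset
containing $h_k$ points of $A$. Let $A_1,\dots,A_r$ be the non-empty
intersections of $A$ with the cosets of $V$, where $|A_1|=h_k$. The $r$ sets
$q\cdot A_i+s\cdot A_1$ lie in different cosets of $V$, so
\[ rh_k\leq F(A)<Kn. \]
Apply Theorem \ref{growth} to each $A_i$, with $h=h_{k-1}$, and substitute the
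results into \eqref{slice}. The total error is $O_{q,s,d}(rh_{k-1})$. Hence
there is a constant $L=L(q,s,d)\geq1$ such that
\begin{equation}\label{key}
F(A)\geq\Big(q^k+s^k+2(d-k)-L\,\frac{h_{k-1}}{h_k}\Big)n
\qquad(1\leq k\leq d).
\end{equation}

This already proves Mudgal's theorem, with $\delta=1/d$. Indeed,
$q^k-q\geq2^k-2\geq2(k-1)$, so $q^k+s^k+2(d-k)\geq K$ for every $k$. The $d$
ratios $h_{k-1}/h_k$ have product $1/n$, so one of them is at most $n^{-1/d}$.

It remains to make the error bounded. If $q=2$, then $K=2d+1$ and \eqref{easy}
suffices. If $q\geq3$, then for $2\leq k\leq d$ we have
$q^k-q\geq3^k-3\geq2k-1$, and so $q^k+s^k+2(d-k)\geq K+1$. Since $F(A)<Kn$,
inequality \eqref{key} forces $h_k<Lh_{k-1}$ for each such $k$. Therefore
$n\leq L^{d-1}h_1$, and the case $k=1$ of \eqref{key} gives
\[ F(A)\geq Kn-\frac{Ln}{h_1}\geq Kn-L^d. \]
This completes the proof. \qed

\end{document}
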